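# Exact Selective Transparency of Single-Mode Waveguides with a Random Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rough wall with a gap in its power spectrum makes a single-mode waveguide transparent in chosen frequency windows, but only in the Born approximation. We prove that a correction of second order in the roughness height cancels the accumulation of backscattering to all orders, at every frequency of the windows at once. The result holds for the full two-dimensional wave equation, and the corrected surface is a stationary mixing random process. Inside the windows the inverse localization length is exactly zero, and the transmittance stays close to one for every length and realization. Outside a chosen neighborhood of them, the designed localization length is retained at all but a vanishing fraction of frequencies.

---

Correlations in a random potential can strongly change one-dimensional transport, because the inverse localization length is, to leading order, proportional to the power spectrum of the disorder [1]. Izrailev and Makarov [2] applied this fact to a waveguide with a rough wall. By filtering white noise they obtained surfaces for which the leading term vanishes in any prescribed frequency windows. Related experiments and later theory are reviewed in [3].

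These windows are, however, only approximately transparent. Fourth-order scattering generally restores localization in them [4], and higher-order surface effects can produce strong reflection [5]. For a lattice model with a spectral gap, the first nonzero term can be pushed to a high finite order by widening the gap [6]. A recent study of "stealthy" point scatterers asks whether transparency survives to all orders, and again finds a fourth-order remainder [7].

Exact results are known in other settings. Walls and obstacles can be tuned to give no reflection at a finite set of frequencies [8]. Perfectly transmitting disordered layers have been built either with complex permittivity or for a single frequency [9]. The one-dimensional Schrödinger equation has nonperiodic reflectionless potentials, which come from its integrability [10], and weakly mixing potentials with absolutely continuous spectrum [11]. We know of no construction that gives a rough waveguide exact transparency on an interval of frequencies.

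In this Letter we give such a construction. As in [8], we cancel higher-order reflection by a small change of the wall. Here this must be done for a continuum of frequencies and for roughness that does not decay along the guide.

We take the mean width equal to $\pi$ and study

$$\Delta u+(1+k^2)u=0,\qquad \xi(x)<z<\pi, \tag{1}$$

with $u=0$ on both walls. The single-mode band is $0<k<\sqrt3$. A sample of length $L$ has the wall $\chi_L\xi$, where $\chi_L=1$ on $[0,L]$ and falls to zero at $-1$ and $L+1$ with a fixed smooth shape. Its transmittance is $T_L(k)$.

Suppose $\xi=\sigma\varphi$, where $\varphi$ has the correlator $\mathcal W$ and the power spectrum $W(q)=\int\mathcal W(x)e^{-iqx}dx$. The Born backscattering length of [2] is then given by

$$L_b^{-1}=2\sigma^2\gamma_0(k),\qquad \gamma_0(k)=\frac{W(2k)}{2\pi^2k^2}. \tag{2}$$

Let the desired windows form a finite union $I$ of closed intervals. Let $G$ be any open neighborhood of $I$ with closure in $(0,\sqrt3)$, and put $\Gamma=\{q:|q|/2\in G\}$. We write $\|\xi\|=\max_{j\le3}\sup|\xi^{(j)}|$. The *spectrum* of a bounded function is the support of its Fourier transform. A *seed* is a real $C^3$ function $\varphi$ with $\|\varphi\|\le1$ and no spectrum in $\Gamma$.

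Random seeds are produced by filtering, as in [2]:

$$\varphi(x)=\int\beta(x-s)Z(s)\,ds,\qquad W=|\hat\beta|^2W_Z. \tag{3}$$

Here $\beta$ is a real Schwartz function with $\hat\beta=0$ on $\Gamma$ and $\int|\beta^{(j)}|\le1$ for $j\le3$. The noise $Z$ is stationary and measurable, has zero mean, and is independent on sets more than a unit distance apart. We require $|Z|\le1$, since an unbounded profile would eventually close the guide.

An example of $Z$ is the sign of the increment of a Brownian motion over $[x,x+\frac14]$. Its correlator is nonnegative and supported in $|x|\le\frac14$, so $W_Z>0$ for $|q|\le2\sqrt3$. Up to a constant factor, any smooth $W^{1/2}$ vanishing on $\Gamma$ can therefore be prescribed over the band.

**Theorem.** *There are $\sigma_0,C>0$, depending only on $I$ and $G$, such that for $0<\sigma\le\sigma_0$ every seed determines a real profile*

$$\xi=\sigma\varphi+\xi_c,\qquad \|\xi_c\|\le C\sigma^2. \tag{4}$$

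*The spectrum of $\xi_c$ lies in a fixed compact subset of $\Gamma$. The map $\varphi\mapsto\xi$ is measurable, commutes with translations, and has the following properties.*

*(i) For every $k\in I$, Eq. (1) has a solution $u=e^{i\phi(x)}[\sin z+O(\sigma)]$ with $\phi$ real and $\phi'=k+O(\sigma)$, uniformly along the infinite guide. Moreover,*

$$T_L(k)\ge1-C\sigma^2\qquad\text{for all } L>0,\ k\in I. \tag{5}$$

*(ii) If $\varphi$ and its first three derivatives vanish at infinity, so does $\xi$. For every $k\in I$ the solution in (i) then has no left-going part at either end, so the reflection is exactly zero.*

*(iii) For the seeds (3), $\xi$ is stationary and mixing. Let $K\subset(0,\sqrt3)\setminus G$ be a closed interval. For small $\sigma$ and each $k\in I\cup K$, the limit $\gamma(k)=-\lim_{L\to\infty}(2L)^{-1}\ln T_L(k)$ exists almost surely and is nonrandom. It is zero on $I$, whereas*

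$$\lim_{\sigma\to0}\int_K\left|\sigma^{-2}\gamma(k)-\gamma_0(k)\right|dk=0. \tag{6}$$

The two terms in (4) have disjoint spectra. Hence a linear filter recovers the seed from $\xi$, and no randomness is lost. Also $\langle\xi\rangle=0$, and outside $\Gamma$ the power spectrum of $\xi$ is exactly $\sigma^2W$.

The proof has four steps. We reduce (1) exactly to a $2\times2$ system, solve a linear cancellation problem, iterate that solution, and finally treat the opaque frequencies. The letters $C,c$ denote positive constants independent of $\sigma$, $x$ and the realization.

We begin by eliminating the evanescent modes, using a linear form of the center-manifold reduction [12]. Put $w=1-\xi/\pi$, $y=(z-\xi)/w$ and $u=w^{-1/2}v(x,y)$. In the strip $0<y<\pi$, Eq. (1) becomes

$$\Big(\partial_x-\frac{\xi'}{w}\mathcal T\Big)^2v+\frac{v_{yy}}{w^2}+(1+k^2)v=0,\qquad \mathcal T=\Big(1-\frac y\pi\Big)\partial_y-\frac1{2\pi}. \tag{7}$$

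Write this as $(\Delta+1+k^2)v=\mathcal V(\xi)v$, and let $\psi=\Pi v=\frac2\pi\int_0^\pi v\sin y\,dy$. The part of $\mathcal V$ linear in $\xi$ is
$$\mathcal V_1=2\xi'\mathcal T\partial_x+\xi''\mathcal T-\tfrac2\pi\xi\,\partial_y^2 .$$
Since $\Pi\mathcal T\sin y=0$, we have $\Pi\mathcal V_1(\psi\sin y)=\frac2\pi\xi\psi$. This is the potential used in [2].

Fix a compact part of the band. Choose $\mu>0$ and a complex neighborhood of that part, away from $k=0$, in which $|\mathrm{Im}\,k|\le\mu/2$ and $\mathrm{Re}\sqrt{3-k^2}\ge3\mu$. For $\nu=\mu,2\mu$, let $X_\nu$ be the space of functions vanishing on the walls whose $C^{2,1/2}$ norm on $[x-1,x+1]\times[0,\pi]$ is $O(e^{\nu|x-x_0|})$, with the corresponding weighted norm. Define $X^0_\nu$ likewise with $C^{0,1/2}$ and no boundary condition.

The map
$$v\mapsto\big((\Delta+1+k^2)v,\ \psi(x_0),\ \psi'(x_0)\big)$$
is an isomorphism from $X_\nu$ onto $X_\nu^0\times\mathbb C^2$. Indeed, the first mode solves an initial value problem whose kernel grows at most as $e^{\mu|x|/2}$. The other modes have Green functions decaying at least as $e^{-3\mu|x|}$, and no homogeneous solutions in $X_\nu$. This gives weighted local $L^2$ bounds, which Schauder estimates improve to the stated norms.

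The operator $\mathcal V(\xi):X_\nu\to X^0_\nu$ is analytic in $\xi$ and has norm $O(\|\xi\|)$. By a Neumann series, for small $\xi$ the solutions of (7) in $X_\mu$ form a two-dimensional space. This space does not depend on $x_0$, and it is parametrized by $(\psi,\psi')$ at any point. In particular, $\psi''+k^2\psi=\Pi\mathcal Vv$ is at each point a linear function of $(\psi,\psi')$. The right- and left-going amplitudes $Y_{1,2}=\frac12(\psi\pm\psi'/ik)$ therefore obey an exact system

$$Y'=A(\xi)Y,\qquad A=ikS+\frac{\xi(x)}{i\pi k}N+Q(\xi), \tag{8}$$

$$S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad Q=O(\|\xi\|^2).$$

The matrix $A$ is bounded and continuous in $x$. It is analytic in $k$, and in $\xi$ on a small complex ball. It is translated along with $\xi$, and equals $ikS$ where $\xi$ vanishes on an interval. We need three further properties.

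First, put $f^*(k)=\overline{f(\bar k)}$, and call a matrix *real* if its entries satisfy $M_{22}=M_{11}^*$ and $M_{12}=M_{21}^*$. Then $A$ is real for real $\xi$.

Second, $A$ depends only weakly on distant parts of the wall. Define
$$[\eta]_x=\sup_s e^{-\mu|x-s|}\max_{j\le3}|\eta^{(j)}(s)| .$$
The derivative $d\mathcal V(\xi)\eta$ in the direction $\eta$ maps $X_\mu$ to $X^0_{2\mu}$ with norm at most $C[\eta]_{x_0}$. Differentiating the equation for $v$ and inverting in $X_{2\mu}$ gives the first of the bounds

$$|dA(\xi)\eta\,(x)|\le C[\eta]_x,\qquad |dQ(\xi)\eta\,(x)|\le C\|\xi\|\,[\eta]_x. \tag{9}$$

The second follows from the Schwarz lemma, because $dQ(0)=0$.

Third, let $k$ and $\xi$ be real. For two solutions, $\int(u_1\partial_xu_2-u_2\partial_xu_1)\,dz$ is independent of $x$. At each point it equals $\frac\pi2+O(\|\xi\|)$ times the Wronskian of $\psi_1,\psi_2$. Liouville's formula then gives

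$$\Big|\int_s^x\mathrm{tr}\,A\Big|\le C\|\xi\|\qquad\text{for all } s,x. \tag{10}$$

Our aim is to choose $\xi_c$ so that a bounded change of variables makes (8) diagonal for all $k\in I$. The main obstacle is the random phase produced by forward scattering, which depends on $k$ and grows with distance. We control it with Gevrey norms in $k$.

Let $U_\delta$ be the open complex $\delta$-neighborhood of $I$, and $J_\delta$ the closed real one. Fix $\delta_0$ so small that $J_{3\delta_0}$ lies in $G$ and has as many components as $I$, and that (8), (9) hold on $U_{2\delta_0}$. For $\delta_0/2\le\delta\le\delta_0$ put

$$|h|_\delta=\sum_{m\ge0}\frac{\sup_{U_\delta}|\partial_k^mh|}{(m!)^2},\qquad \|f\|_\delta=\sup_x|f(x,\cdot)|_\delta. \tag{11}$$

Let $|h|_J$ be the same sum with the supremum over $J=J_\delta$. These norms are submultiplicative by the Leibniz rule. Cauchy's estimate gives $|h|_{\delta-t}\le e^{1/t}\sup_{U_\delta}|h|$, so the bounds on $A$ also hold in the norms (11).

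If $\Theta$ is real on $J$ and $a=|\Theta|_J$, then

$$|e^{i\Theta}-1|_J\le a+\sum_{j\ge1}\frac{a^j}{(j!)^2}\le2a\,e^{2\sqrt a}. \tag{12}$$

To see this, use Faà di Bruno's formula in the form
$$\frac{|\partial^m e^{i\Theta}|}{m!}\le\sum_{j\ge1}\frac1{j!}\sum_{\substack{m_1+\dots+m_j=m\\ m_i\ge1}}\ \prod_i\frac{|\partial^{m_i}\Theta|}{m_i!},$$
divide by $m!\ge j!\prod m_i!$, and sum over $m\ge1$.

**Lemma.** *There is $\epsilon>0$, independent of $\delta$, with the following property. Let $\theta=\theta^*$ and $\|\theta\|_\delta\le\epsilon$. Let $\Lambda$ be a linear map from profiles to functions of $(x,k)$ such that*
$$|(\Lambda-\Lambda_0)\eta\,(x)|_\delta\le\epsilon[\eta]_x,\qquad \Lambda_0\eta=\frac{i\eta}{\pi k}.$$
*Then for each $f$ with $\|f\|_\delta<\infty$ there are a real profile $\eta(x)$, independent of $k$ and with spectrum in $\pm2J_{2\delta_0}$, and a function $\rho(x,k)$, such that*

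$$\rho'+i(2k+\theta)\rho=f+\Lambda\eta, \tag{13}$$

$$\|\eta\|\le C\|f\|_\delta,\qquad \|\rho\|_{\delta-t}\le Ce^{3/t}\|f\|_\delta\quad(0<t<\delta). \tag{14}$$

*Here all functions of $(x,k)$ are continuous in $x$ and analytic in $U_\delta$.*

To prove the lemma, we first invert the Born approximation. Given $h(k)$ with $|h|_J\le1$, we extend $h_1=-i\pi kh$ beyond $J$ by the classical Borel–Ritt method [13]. At a right endpoint $b$, put
$$h_1(b+t)=\frac1t\int_0^{1/2}e^{-s/t}\sum_{n\ge0}\frac{h_1^{(n)}(b)}{(n!)^2}s^n\,ds,$$
and proceed symmetrically at left endpoints.

The series has bounded coefficients. Its terms with $n<m$, integrated over $(0,\infty)$, give the Taylor polynomial of $h_1$. Both the tail of the series for $s\le\frac12$ and the sum of these terms for $s\ge\frac12$ are bounded by $C(2s)^m$. The Taylor remainder is therefore at most $C3^mm!\,|t|^m$ for $|\arg t|\le\pi/4$. Cauchy's estimate on discs of radius $t/2$ shows that the extension is smooth across $b$, with $|h_1^{(m)}|\le C9^m(m!)^2$.

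Multiply the extension by a fixed Gevrey cutoff of order 2, equal to one on $J_{\delta_0}$ and supported in $J_{2\delta_0}$. Then set
$$Fh(x)=\frac2\pi\,\mathrm{Re}\int h_1(k)e^{-2ikx}dk .$$
The map $F$ is real-linear, and $Fh$ has its spectrum in $\pm2J_{2\delta_0}$. Fourier inversion, and integration by parts a number of times proportional to $\sqrt{|x|}$, give

$$\int e^{2ikx}\Lambda_0Fh\,dx=h(k)\ \text{ on }J,\qquad [Fh]_x\le Ce^{-2c\sqrt{|x|}}\,|h|_J. \tag{15}$$

Next we restore the true phase. Put
$$\Theta(x,s)=\int_s^x\theta,\qquad \Phi(x,s)=2k(x-s)+\Theta(x,s),\qquad \eta_{s,h}(x)=Fh(x-s).$$
On $J$, the identity in (15) can be rewritten as

$$h=\int e^{i\Phi(x,s)}\big[\Lambda\eta_{s,h}(x)+\mathcal K(x,s)h\big]dx, \tag{16}$$

where
$$\mathcal K(x,s)h=\big(e^{-i\Theta(x,s)}-1\big)\Lambda_0\eta_{s,h}(x)-(\Lambda-\Lambda_0)\eta_{s,h}(x).$$
Since $|\Theta(x,s)|_J\le\epsilon|x-s|$, the decay in (15) beats the growth in (12) when $4\sqrt\epsilon\le c$. Thus
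$$|\mathcal K(x,s)h|_J\le C\epsilon\, e^{-c\sqrt{|x-s|}}\,|h|_J .$$
We fix $\epsilon\le1$ so small that the integral of this kernel over $x$ is at most $\frac12$.

For functions $g(s,k)$ define
$$\mathcal Fg=\int\eta_{s,g(s)}\,ds,\qquad \mathcal Kg(x)=\int\mathcal K(x,s)g(s)\,ds .$$
The required profile is

$$\eta=-\mathcal F\sum_{j\ge0}\mathcal K^jf,\qquad [\eta]_x\le\int\kappa(x-s)\,|f(s)|_J\,ds, \tag{17}$$

where $\kappa$ is a fixed integrable function, obtained by summing the convolutions of the kernels above. This gives the spectrum of $\eta$ and the first bound in (14).

To construct $\rho$, suppose first that $f$ has compact support in $x$, and let $g=\sum_j\mathcal K^jf$. Apply (16) to $h=g(s)$, multiply by $e^{i\Phi(s,0)}$, and integrate over $s$. All integrals converge absolutely. Since $g-\mathcal Kg=f$, we obtain

$$\int e^{i\Phi(x,0)}(f+\Lambda\eta)\,dx=0,\qquad k\in J. \tag{18}$$

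Now define

$$\rho(x,k)=\begin{cases}-\displaystyle\int_x^\infty e^{i\Phi(s,x)}(f+\Lambda\eta)(s)\,ds,&\mathrm{Im}\,k\ge0,\\[2mm] \displaystyle\int_{-\infty}^xe^{i\Phi(s,x)}(f+\Lambda\eta)(s)\,ds,&\mathrm{Im}\,k\le0.\end{cases} \tag{19}$$

Because $\theta$ is real on the real axis and $|\partial_k\theta|\le1$, the exponential factors are bounded by $e^{-|\mathrm{Im}\,k||x-s|}$. Both expressions solve (13) and are continuous up to the real axis, where they agree by (18). By Morera's theorem, $\rho$ is analytic in $U_\delta$.

Formula (19) also gives $|\rho|\le C\|f\|_\delta/|\mathrm{Im}\,k|$. The function $|\rho|^{1/2}$ is subharmonic, and $|\mathrm{Im}\,k|^{-1/2}$ is locally integrable. Averaging over discs of radius $t/2$ therefore gives $|\rho|\le C\|f\|_\delta/t$ on all of $U_{\delta-t/2}$, including its real points. Cauchy's estimate yields (14), with a constant independent of the support of $f$.

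For general $f$, cut it off outside $|x|\le n$ and let $n\to\infty$. By (17) and dominated convergence, the profiles converge in each $[\cdot]_x$, and (19) converges for nonreal $k$. Vitali's theorem extends the convergence to $U_\delta$. The integral form of (13) and the bounds (14) pass to the limit, and the lemma is proved. The same argument shows that if $|f(x)|_\delta\to0$ as $|x|\to\infty$, then $[\eta]_x\to0$ and $|\rho(x)|_{\delta-t}\to0$.

We now iterate the lemma. The scheme is a Newton iteration with a counterterm, of the kind used in quasiperiodic problems [14], with the wall itself as the counterterm. Suppose that a real profile $\xi$ and a real matrix $B(x,k)$ satisfy

$$B^{-1}\big(A(\xi)B-B'\big)=D+E, \tag{20}$$

with $D=\mathrm{diag}(\alpha,\alpha^*)$ and $E$ off-diagonal. Suppose also that $\|\xi\|$, $\|B-1\|_\delta$ and $\|D-ikS\|_\delta$ are $O(\sigma)$. Define
$$\alpha-\alpha^*=i(2k+\theta),\qquad H=B^{-1}\big(dA(\xi)\eta\big)B,\qquad \Lambda\eta=H_{21}.$$
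By (8) and (9), the lemma applies for small $\sigma$. Use it with $f=E_{21}$, and replace
$$\xi\to\xi+\eta,\qquad B\to B(1+R),\qquad R=\begin{pmatrix}0&\rho^*\\ \rho&0\end{pmatrix}.$$

Let $H_d$ be the diagonal part of $H$. Equation (13) and its conjugate say that $R'-[D,R]=E+H-H_d$. The new right side of (20) is therefore

$$D+H_d+(1+R)^{-1}\big[X+(E+H+X)R-RH_d\big], \tag{21}$$

where
$$X=B^{-1}\big[A(\xi+\eta)-A(\xi)-dA(\xi)\eta\big]B=O(\|\eta\|^2).$$
The matrix (21) is again real, and its off-diagonal part is quadratically small.

The first step is made directly. Start from $\xi=0$, $B=1$ and add the profile $\sigma\varphi$, so that (13) reads $\rho'+2ik\rho=\Lambda_0\sigma\varphi$. Choose $\chi\in C_c^\infty(\Gamma)$ equal to one near $-2J_{2\delta_0}$. Because the seed has no spectrum in $\Gamma$, a solution is obtained by applying to $\sigma\varphi$ the Fourier multiplier
$$\frac{1-\chi(q)}{\pi k\,(q+2k)} .$$
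This multiplier and its $q$-derivative are square integrable, uniformly for $k\in U_{2\delta_0}$. Its kernel is thus integrable, and $\rho=O(\sigma)$. By (21), we reach (20) with $\xi_0=\sigma\varphi$ and $\|E_0\|_{\delta_0}\le C\sigma^2$.

For the following steps take $\delta_n=\delta_0(n+2)/(2n+2)$ and $\varepsilon_n=\|E_n\|_{\delta_n}$. By (14) and (21), there are constants $C_n=e^{C(n+1)^2}$ such that step $n$ changes $\xi$, $B$ and $D$ by at most $C_n\varepsilon_n$, and
$$\varepsilon_{n+1}\le C_n\varepsilon_n^2 .$$
Hence $\varepsilon_n\le(C_*\varepsilon_0)^{2^n}$, where $\ln C_*=\sum_n2^{-n-1}\ln C_n<\infty$.

For small $\sigma$ this gives $\sum_nC_n\varepsilon_n\le C\sigma^2$. So $1+R$ stays invertible, the smallness assumptions persist by induction, and the iteration converges. By (20), $B'$ converges uniformly as well. The limit satisfies (4) and

$$A(\xi)B-B'=BD,\qquad B=1+O(\sigma),\qquad D=ikS+O(\sigma) \tag{22}$$

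on $U_{\delta_0/2}$, with $D$ exactly diagonal.

Every step is given by integrals, series and limits that commute with translations. Hence $\varphi\mapsto\xi$ is measurable and commutes with translations. A process with a finite range of dependence is mixing, and so is its image under such a map. This proves the first assertion of (iii).

We can now read off the transport in the windows. For $k\in I$, Eq. (22) gives
$$2\,\mathrm{Re}\,\alpha=\mathrm{tr}\,A-(\ln\det B)' .$$
By (10), the integral of $\mathrm{Re}\,\alpha$ over any interval is $O(\sigma)$. The transfer matrix of (8),
$$M(x,s)=B(x)\exp\Big(\int_s^xD\Big)B(s)^{-1},$$
is thus within $O(\sigma)$ of a diagonal unitary matrix, whatever the distance $|x-s|$. The first column of $B(x)\exp\int_0^xD$ gives the solution in (i), with $\phi=\mathrm{Im}\int_0^x\alpha$.

If the seed vanishes at infinity, then so do $\eta$, $R$, $X$ and $E$ at every step, by (9), (21) and the remark ending the proof of the lemma. By uniform convergence, $\xi\to0$ and $B\to1$ at infinity. Thus $Y_2\to0$ at both ends, which proves (ii).

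For a finite sample, let $\tilde M$ be the transfer matrix of $A(\chi_L\xi)$ from $-1$ to $L+1$. In the flat leads, solutions in $X_\mu$ consist of the two traveling waves and decaying evanescent modes. Conservation of flux gives
$$T_L^{-1}=|\tilde M_{11}|^2=1+|\tilde M_{21}|^2 .$$
On $[-1,L+1]$, Eq. (9) bounds $A(\chi_L\xi)-A(\xi)$ by $C\sigma(e^{-\mu x}+e^{-\mu(L-x)})$. For real $k$ in any fixed compact part of the band, $|M(x,s)|\le e^{C\sigma|x-s|}$. Variation of constants on the two halves of the sample therefore gives, for small $\sigma$,

$$\tilde M=[1+O(\sigma)]\;M(L+1,-1)\;[1+O(\sigma)] \tag{23}$$

uniformly in $L$. For $k\in I$ we get $\tilde M_{21}=O(\sigma)$, which proves (5).

For random seeds, (23) and the subadditive ergodic theorem show that $\gamma(k)$ exists and equals the Lyapunov exponent $\inf_\ell\ell^{-1}\langle\ln|M(\ell,0)|\rangle$. It vanishes on $I$ by (5).

It remains to prove (6). Formula (2) cannot simply be quoted, because $\xi_c$ depends on the entire realization. We prove an upper bound at each frequency and a matching lower bound on average.

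For the upper bound, let $k$ lie in a closed neighborhood $K'$ of $K$, inside the band and disjoint from $J_{2\delta_0}$. The spectrum of $\xi_c$ stays away from $0$ and $\pm2k$. Fourier multipliers as above solve
$$R'-ik[S,R]=\frac{\xi_c}{i\pi k}N$$
with $R=O(\sigma^2)$. Conjugation by $1+R$ turns $A(\xi)$ into $A(\sigma\varphi)+O(\sigma^3)$.

Put $r=\sigma^{-1/4}$. Let $\varphi_x$ be given by (3) with $Z$ set to zero outside $[x-r,x+r]$, and let $A^\flat(x)=A(\sigma\varphi_x)(x)$. By (9) and the rapid decay of $\beta$, we have $A^\flat=A(\sigma\varphi)+O(\sigma^3)$. The stationary matrix $A^\flat$ has a finite range of dependence, so we can use the phase method [15].

Consider a solution of $Y'=A^\flat Y$ with nonrandom data at $x=0$ and $Y_1=\overline{Y_2}=Pe^{i\vartheta}$. With $\zeta(x)=\sigma\varphi_x(x)/\pi k$,

$$\frac{P'}P=-\zeta\sin2\vartheta+\mathrm{Re}\big(Q^\flat_{11}+Q^\flat_{12}e^{-2i\vartheta}\big),\qquad \vartheta'=k-\zeta(1+\cos2\vartheta)+O(\sigma^2). \tag{24}$$

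Here $\langle\zeta\rangle=0$, and (10) gives $\mathrm{Re}\langle Q^\flat_{11}\rangle=\frac12\langle\mathrm{tr}\,A^\flat\rangle=O(\sigma^3)$.

Fix $0<p\le2$ and define $m_j(x)=\langle P^pe^{2ij\vartheta}\rangle$. For $x\ge6r$ let $x_0=x-6r$ and $\vartheta_0(s)=\vartheta(x_0)+k(s-x_0)$. One iteration of (24) gives
$$\begin{aligned}\frac{P^p(x)\sin2\vartheta(x)}{P^p(x_0)}={}&\sin2\vartheta_0(x)-\int_{x_0}^x\zeta(s)\Big[p\sin2\vartheta_0(s)\sin2\vartheta_0(x)\\&+2\big(1+\cos2\vartheta_0(s)\big)\cos2\vartheta_0(x)\Big]ds+O(\sigma^2r^2).\end{aligned}$$

Insert this in the equation for $(P^p)'$ and average. Both $\zeta(x)$ and $Q^\flat(x)$ are independent of $Y(x_0)$. The product $\zeta(x)\zeta(s)$ can also be averaged separately from $Y(x_0)$. For $s>x-3r$ it is independent of $Y(x_0)$. For $s\le x-3r$, the factor $\zeta(x)$ is independent of all the others, and both averages vanish.

The part of the square bracket that does not depend on $\vartheta(x_0)$ is $(1+p/2)\cos2k(x-s)$. Also,
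$$\int_{x_0}^x\langle\zeta(x)\zeta(s)\rangle\cos2k(x-s)\,ds=\sigma^2[\gamma_0+o(1)] .$$
In terms of order $\sigma^2$, exchanging $P(x_0),\vartheta_0(x)$ with $P(x),\vartheta(x)$ costs $O(\sigma^3r)m_0$. Since $\sigma^3r^2=o(\sigma^2)$, we find
$$m_0'=\sigma^2\big[p(1+p/2)\gamma_0+o(1)\big]m_0+\sigma^2\,\mathrm{Re}(c_1m_1+c_2m_2),$$
with bounded coefficients $c_j$ independent of $x$.

By (24), $m_j'=2ijk\,m_j+O(\sigma)m_0$. The last term is therefore removed by passing to $m_0-\sigma^2\mathrm{Re}\sum_{j=1,2}c_jm_j/(2ijk)$, which equals $m_0[1+O(\sigma^2)]$. Taking two independent initial conditions, we obtain

$$\langle|M^\flat(x,0)|^p\rangle\le C\exp\big\{\sigma^2\big[p(1+p/2)\gamma_0+o(1)\big]x\big\}. \tag{25}$$

Now take $\ell=t/\sigma^2$ with $t$ fixed. On $[0,\ell]$, Eq. (10) gives $\det M^\flat=1+o(1)$, so $|(M^\flat)^{-1}|\le2|M^\flat|$. Gronwall's inequality restores the $O(\sigma^3)$ terms:
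$$\ln|M(\ell,0)|\le\ln|M^\flat(\ell,0)|+C+C\sigma^3\int_0^\ell|M^\flat(x,0)|^2dx .$$
Average this, using Jensen's inequality and (25) in the first term, and (25) with $p=2$ in the last. The result is $\sigma^{-2}\gamma\le(1+p/2)\gamma_0+C/(pt)+o(1)$. Letting $\sigma\to0$, then $t\to\infty$, then $p\to0$ gives

$$\gamma(k)\le\sigma^2[\gamma_0(k)+o(1)]\qquad\text{uniformly on }K'. \tag{26}$$

For the lower bound we use complex $k$, where the Lyapunov exponent is subharmonic [16]. Indeed, it is the decreasing limit of the subharmonic functions $2^{-n}\langle\ln|M(2^n,0)|\rangle$. Let $\lambda=\mathrm{Im}\,k>0$. The ratio $\tau=Y_1/Y_2$ obeys
$$\tau'=A_{12}+(A_{11}-A_{22})\tau-A_{21}\tau^2 .$$

When $\lambda/\sigma$ exceeds a large constant, this flow preserves and contracts a disc $|\tau|\le C\sigma/\lambda$, and so has a stationary solution there. Along it, $Y_2$ grows at the mean rate $\mathrm{Re}\langle A_{22}+A_{21}\tau\rangle=\lambda+O(\sigma)$. This is the larger of the two exponents, since their sum is $O(\sigma^2)$. Using $\langle\xi\rangle=0$, we get

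$$\gamma(k)-\lambda=\mathrm{Re}\langle Q_{22}+A_{21}\tau\rangle\le C\sigma^2/\lambda. \tag{27}$$

The bound $\gamma-\lambda\le C\sigma^2/\lambda$ also holds for smaller $\lambda>0$, because $\gamma-\lambda\le C\sigma$ always.

For fixed $\lambda$ and $\sigma\to0$,
$$\tau(x)=\frac{\sigma}{i\pi k}\int_0^\infty e^{2iks}\varphi(x-s)\,ds+O_\lambda(\sigma^2),$$
$$\langle A_{21}\tau\rangle=\frac{\sigma^2}{\pi^2k^2}\int_0^\infty e^{2iks}\mathcal W(s)\,ds+O_\lambda(\sigma^3).$$
The function $\langle Q_{22}\rangle$ is analytic and $O(\sigma^2)$. By (10) its real part vanishes on the real axis, so that real part is $O(\lambda\sigma^2)$. Hence, uniformly in $k_0\in K$,

$$\gamma(k_0+i\lambda)-\lambda\ge\sigma^2\big[\gamma_0(k_0)-a(\lambda)-O_\lambda(\sigma)\big]. \tag{28}$$

Here and below, $a(\lambda)$ denotes quantities independent of $\sigma$ that tend to zero with $\lambda$.

Take an upper half-disc centered at $k_0$, with a fixed small radius and its diameter in $K'$. Let $\omega$ be its harmonic measure at $k_0+i\lambda$. By reflection in the real axis, the density of $\omega$ on the arc is at most $C\lambda\,\mathrm{Im}\,k$. On the diameter, the density is bounded by the Poisson kernel of the half-plane, and is at least $c/\lambda$ for $|k-k_0|\le\lambda$.

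The subharmonic function $\gamma-\mathrm{Im}\,k$ at $k_0+i\lambda$ is at most its $\omega$-average over the boundary. By (27), the arc contributes at most $C\lambda\sigma^2$. With (28) and the continuity of $\gamma_0$, this gives
$$\int_{\rm diameter}(\gamma_0-\sigma^{-2}\gamma)\,d\omega\le a(\lambda)+O_\lambda(\sigma).$$
By (26), the integrand is at least $-o(1)$. Therefore
$$\limsup_{\sigma\to0}\int_{k_0-\lambda}^{k_0+\lambda}|\gamma_0-\sigma^{-2}\gamma|\,dk\le\lambda\,a(\lambda).$$
Covering $K$ by $O(1/\lambda)$ such intervals and letting $\lambda\to0$ proves (6). This completes the proof of the theorem.

Let us apply it to smooth versions of the two complementary filters of [2], with a threshold $k_c$ and any small margin $b>0$.

In the first case, take $\hat\beta(q)\neq0$ exactly for $|q|<2k_c$, and
$$I=[k_c+b,\sqrt3-b],\qquad G=(k_c,\sqrt3-b/2).$$
The corrected wall has $\gamma=0$ throughout $I$. On any closed interval $K\subset(0,k_c)$, Eq. (6) gives $\gamma=\sigma^2\gamma_0[1+o(1)]>0$ outside a set whose measure tends to zero with $\sigma$. For comparison, uncorrected Gaussian disorder with a step-like spectrum has a positive fourth-order exponent for $k_c<k<2k_c$, even in the one-dimensional model [4].

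In the second case, let $\hat\beta$ vanish for $|q|\le2k_c$ and be nonzero for $2k_c<|q|\le2\sqrt3$. Take
$$I=[b,k_c-b],\qquad G=(b/2,k_c).$$
Long waves with $k\in I$ now cross a sample of any length with reflectance at most $C\sigma^2$. Shorter waves are attenuated at the rate (2), in the same sense as before.

The proof applies unchanged with $Q=0$, that is, to $-\psi''+\frac2\pi\xi\psi=k^2\psi$. All solutions are then bounded for $k\in I$. For a bounded potential, this implies purely absolutely continuous spectrum in the interior of the corresponding energy intervals [17]. We thus obtain mixing potentials with such spectrum in prescribed windows. The examples of [11] control the whole spectrum, but are shown there only to be weakly mixing. There is no conflict with Kotani's theorem [18], which requires such a potential to be determined by its values on a half-line. For instance, if $\hat\beta$ has compact support, our $\xi$ is an entire function of $x$.

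In conclusion, the transparency windows designed in the Born approximation can be made exact. A correction of relative size $O(\sigma)$, confined to the spectral gap, removes localization from the windows for the full wave equation and for every realization.

The result has three limits. We have not estimated the admissible roughness $\sigma_0$, which depends on the margin $G\setminus I$. We do not describe the transition inside that margin. In the opaque regions, (6) allows an exceptional set of frequencies of vanishing measure, whereas the transparency bound (5) has no exceptions.

---

[1] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[2] F. M. Izrailev and N. M. Makarov, arXiv:cond-mat/0105498.

[3] F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. **512**, 125 (2012).

[4] L. Tessieri, J. Phys. A **35**, 9585 (2002); see also P. Lugan *et al.*, Phys. Rev. A **80**, 023605 (2009).

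[5] J. Doppler *et al.*, arXiv:1312.7458.

[6] C. Vanoni, J. Karcher, M. C. Rechtsman, B. L. Altshuler, P. J. Steinhardt, and S. Torquato, arXiv:2509.13502.

[7] S. Yuan, C. Vanoni, and S. Torquato, arXiv:2610.02501.

[8] A.-S. Bonnet-Ben Dhia and S. A. Nazarov, Acoust. Phys. **59**, 633 (2013); A. Bera, A.-S. Bonnet-Ben Dhia, and L. Chesnel, arXiv:2005.06939.

[9] C. G. King, S. A. R. Horsley, and T. G. Philbin, Phys. Rev. Lett. **118**, 163201 (2017).

[10] V. A. Marchenko, in *What Is Integrability?*, edited by V. E. Zakharov (Springer, 1991); S. A. Dyachenko, D. Zakharov, and V. Zakharov, arXiv:1505.05806.

[11] A. Avila, J. Amer. Math. Soc. **28**, 579 (2015).

[12] K. Kirchgässner, J. Differential Equations **45**, 113 (1982).

[13] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, 2000).

[14] J. Moser, Math. Ann. **169**, 136 (1967); E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. **9**, 279 (1975).

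[15] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[16] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[17] B. Simon, Proc. Amer. Math. Soc. **124**, 3361 (1996).

[18] S. Kotani, in *Stochastic Analysis (Katata/Kyoto, 1982)* (North-Holland, 1984), p. 225.
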